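# Convex Cayley configuration spaces in three dimensions, and the failure of the single-interval criterion in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\le3$, Sims and Sitharam characterized when the lengths attained by one nonedge, over all $d$-dimensional realizations of a linkage, always form an interval. We extend their theorem to arbitrary sets of nonedges. This gives a complete, polynomial-time characterization of convex Cayley configuration spaces in $\mathbb R^3$, and the answer differs from the one they conjectured. We also show that the restriction $d\le 3$ is sharp: both implications of their theorem fail for every $d\ge4$, which disproves another of their conjectures.

## 1. Introduction

Graphs are finite and simple. A *linkage* on a graph assigns a nonnegative length to each edge. A *realization* in $\mathbb R^d$ places the vertices so that the edges have these lengths. We identify vertices with their positions and write $|xy|$ for distance.

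Let $H$ be a graph and $F\subseteq E(H)$. The *Cayley configuration space* of a linkage on $H-F$ is the set of vectors $(|f|^2)_{f\in F}$ attained by its realizations in $\mathbb R^d$. We say that $F$ is *$d$-convex in $H$* if this set is convex, possibly empty, for every linkage on $H-F$. In the language of [7], the pair $(G,F)$ with $G=H-F$ is $d$-convex. For $F=\{f\}$ this is the *single interval property*.

A graph is *$d$-flattenable* if every linkage on it that is realizable in some dimension is realizable in $\mathbb R^d$. This property is minor-closed, and the minor-minimal graphs without it are the *$d$-forbidden minors*. Graphs of treewidth at most $d$ are $d$-flattenable, and $K_{d+2}$ is a $d$-forbidden minor. The 3-forbidden minors are exactly $K_5$ and $K_{2,2,2}$. These facts are due to Belk and Connelly [1, 2].

A graph is *prime* if it is connected and no clique separates it. An *atom* of $H$ is a maximal prime induced subgraph.

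A *model* of $M$ in a connected graph $K$ is a partition of $V(K)$ into connected *branch sets*, indexed by $V(M)$, such that adjacent vertices of $M$ have adjacent branch sets. The model *separates* two vertices if they lie in different branch sets. Vertices $u,v$ are *$d$-inseparable in $K$* if no model of a $d$-forbidden minor separates them. In the language of [7], $K$ has no $uv$-preserving $d$-forbidden minor.

### Previous results

Sitharam and Gao [8] proved that for $d\le2$, the set $F$ is $d$-convex in $H$ if and only if no atom containing an edge of $F$ has a $K_{d+2}$ minor. For every $d$, a graph $H$ is $d$-flattenable if and only if every $F\subseteq E(H)$ is $d$-convex [8, 9]. For a prescribed $F$ in dimension three, the best previous characterization I know treats one edge.

**Theorem A** (Sims–Sitharam [7, Theorem 4]). *Let $d\le3$ and $f\in E(H)$. Then $\{f\}$ is $d$-convex in $H$ if and only if the ends of $f$ are $d$-inseparable in every atom containing $f$.*

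They describe this as a first step towards characterizing all convex pairs. They conjecture that Theorem A holds for all $d$ [7, Conjecture 2], and that $F$ is $d$-convex in $H$ exactly when each of its singletons is [7, Conjecture 4]. They also ask for a polynomial-time algorithm [7, Open Problem 1].

### New results

Write $V(F)$ for the set of ends of the edges in $F$.

**Theorem 1.** *A set $F\subseteq E(H)$ is 3-convex in $H$ if and only if:*

> **(C)** *for every atom $A$ of $H$, the vertices of $V(F\cap E(A))$ are pairwise 3-inseparable in $A$.*

In words, every $K_5$ or $K_{2,2,2}$ minor of an atom must contract all of that atom's $F$-edges *into the same vertex*. The case $|F|=1$ is Theorem A for $d=3$.

**Corollary 2.** *(a) 3-convexity is decidable in polynomial time.*

*(b) There is a 7-vertex graph with edges $f_1,f_2$ such that $\{f_1\}$ and $\{f_2\}$ are 3-convex but $\{f_1,f_2\}$ is not. Thus Conjecture 4 of [7] is false.*

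**Theorem 3.** *For every $d\ge4$, both implications of Theorem A fail on graphs with $d+4$ vertices:*

*(a) there is a prime graph with an edge $f$ such that $\{f\}$ is $d$-convex, although a model of $K_{d+2}$ separates the ends of $f$;*

*(b) there is a connected graph with an edge $f$ such that $\{f\}$ is not $d$-convex, although the ends of $f$ are $d$-inseparable.*

*Thus Conjecture 2 of [7] is false in every dimension in which it was open.*

The proof of Theorem 1 uses Theorem A as a black box. The proof of Theorem 3 uses neither Theorem A nor a list of the $d$-forbidden minors. I do not obtain a replacement characterization for $d\ge4$.

## 2. Preliminaries

We call $H$ a *clique sum* of $H_1$ and $H_2$ if $H=H_1\cup H_2$ and $H_1\cap H_2$ is complete or empty. A non-prime graph is a clique sum of two smaller induced subgraphs, and each of its prime induced subgraphs lies in one of them. A prime graph on at least three vertices is 2-connected.

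**Lemma 4.** *(a) A subset of a $d$-convex set is $d$-convex in the same graph.*

*(b) If $g$ is a nonedge and $F\cup\{g\}$ is $d$-convex in $H+g$, then $F$ is $d$-convex in $H$.*

*(c) Let $H$ be a clique sum of $H_1$ and $H_2$. If $F\cap E(H_i)$ is $d$-convex in $H_i$ for both $i$, then $F$ is $d$-convex in $H$. If both $H_i$ are $d$-flattenable, so is $H$.*

*(d) If $A$ is an atom of $H$, the neighbourhood of each component of $H-V(A)$ is a clique.*

*Proof.* Parts (a) and (b) hold because sections and projections of convex sets are convex.

Realizations of a clique are unique up to isometry. So a linkage on a clique sum is realizable exactly when both of its restrictions are. This gives (c).

For (d), we show by induction on $|V(H)|$ that two vertices of $A$ joined by a path with interior outside $A$ are adjacent. If $H\ne A$, write $H$ as a clique sum of smaller graphs with $A\subseteq H_1$. Shortcut the path through the common clique so that it lies in $H_1$, and apply induction. ∎

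In a connected graph, disjoint connected sets with the adjacencies of $M$ extend to a model of $M$: repeatedly add an unused vertex to an adjacent set. Hence **inseparability passes to connected subgraphs**. In particular, by Theorem A, a single edge with 3-inseparable ends in a connected graph is 3-convex.

Until Section 7 we take $d=3$, and "model" means a model of $K_5$ or $K_{2,2,2}$. A model is *exact* if nonadjacent vertices of the minor have nonadjacent branch sets.

A *side* of a 2-connected graph $K$ is a set $P\subsetneq V(K)$ in which exactly two vertices $s,t$, the *poles*, have neighbours outside $P$. Put $K_P=K[P]+st$.

**Lemma 5.** *(a) If some model separates two vertices, then some exact model does.*

*(b) Let $P$ be a side of $K$. Adding $V(K)\setminus P$ to the branch set of either pole turns a model of $K_P$ into a model of $K$, and preserves exactness.*

*(c) If an edge of $K$ not in $K[P]$ has inseparable ends in $K$, then the poles are inseparable in $K_P$.*

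*Proof.* (a) A non-exact model is a model of $K_{2,2,2}$ in which two opposite branch sets are adjacent. Merging any two consecutive sets on the remaining 4-cycle gives a $K_5$ model. Choose a merger that keeps the two given vertices apart.

(b) By 2-connectivity, every component of $K-P$ is adjacent to both poles, and it is adjacent to no other vertex of $P$.

(c) By Menger's theorem, two disjoint paths join the poles to the ends of the given edge $g$. They avoid $P\setminus\{s,t\}$. Suppose a model of $K_P$ separates the poles. Add the two paths to their branch sets, let $g$ replace $st$, and extend. The resulting model of $K$ separates the ends of $g$. ∎

## 3. Edges with inseparable ends

Fix an exact model and a branch set $B$. For $U\subseteq B$, let $\lambda(U)$ be the set of other branch sets adjacent to $U$. Both forbidden minors are 4-regular, so $|\lambda(B)|=4$.

The next lemma is a version of the "winged minor" structure in [7]. Our version does not modify the model, so it can be applied to several edges at once.

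**Lemma 6.** *Let $K$ be 2-connected, and let $f=uv$ have inseparable ends. Fix an exact model, let $B$ be the branch set containing $f$, and let $D$ be the block of $K[B]$ containing $f$ (possibly $D=f$). Then:*

1. *$V(D)$ is a side of $K$, say with poles $s,t$.*
2. *Let $L$ and $R$ be the vertex sets of the components of $K[B]-E(D)$ containing $s$ and $t$. Then $B$ is the disjoint union of $L$, $R$ and $V(D)\setminus\{s,t\}$.*
3. *The sets $\lambda(L)$ and $\lambda(R)$ are disjoint, and each consists of two adjacent branch sets.*

*Proof.* We first prove the following claim.

> (∗) Suppose $B$ is partitioned into connected sets $U\ni u$ and $U'\ni v$, with $\lambda(U)$ and $\lambda(U')$ nonempty. Then $\lambda(U)$ and $\lambda(U')$ are disjoint pairs of adjacent branch sets.

If $|\lambda(U)|\ge3$, choose $Y\in\lambda(U')$ with $\lambda(U)\cup\{Y\}=\lambda(B)$. Moving $U'$ into $Y$ gives a model separating $u$ and $v$, which is impossible. By symmetry both sets have size at most two, so they are complementary pairs.

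Suppose one pair is nonadjacent. Then the minor is $K_{2,2,2}$, with $\lambda(U)=\{Y_1,Y_3\}$ and $\lambda(U')=\{Y_2,Y_4\}$ for a 4-cycle $Y_1Y_2Y_3Y_4$. The sets $Y_1\cup U$, $Y_2\cup U'$, $Y_3$, $Y_4$ and the sixth branch set form a $K_5$ model separating $u$ and $v$. This proves (∗).

For $z\in V(D)$, let $B_z$ be the vertex set of the component of $K[B]-E(D)$ containing $z$. These sets partition $B$. Call $z$ *active* if $\lambda(B_z)\ne\emptyset$. Since $K$ has no cut vertex, there are at least two active vertices, and $B_z=\{z\}$ for every inactive $z$.

Order $V(D)$ from $u$ to $v$ so that all initial and final segments are connected. This is an $st$-numbering [5], and it exists trivially if $D=f$. Cutting the order between two active vertices, and taking unions of the sets $B_z$, gives a partition as in (∗).

Suppose there are at least three active vertices, the first two being $z_1,z_2$. Cutting after $z_1$ shows that $\lambda(B_{z_1})$ has size two and is disjoint from $\lambda(B_{z_2})$. Cutting after $z_2$ then gives $|\lambda(U)|\ge3$, contrary to (∗). So there are exactly two active vertices $s,t$. This gives statements 1 and 2, and cutting between them gives statement 3. ∎

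## 4. Condition (C) is sufficient

We use induction on $|V(H)|$. If $H$ is not prime, write it as a clique sum of smaller induced subgraphs. Each of their atoms lies in an atom of $H$, so they inherit (C), and Lemma 4(c) applies.

So let $H$ be prime. We may assume $|F|\ge2$, by Theorem A. We may also assume that $H$ has a model, since otherwise it is 3-flattenable.

**Claim.** *In any exact model of $H$, the branch set $B\supseteq V(F)$ contains a side $P\supseteq V(F)$.*

Apply Lemma 6 to each $f\in F$, obtaining $D_f,L_f,R_f$. Suppose $D_f\ne D_g$. Then $D_g$ lies in $L_f$ or $R_f$, and $D_f$ lies in $L_g$ or $R_g$. Say $D_g$ lies in $R_f$ and $D_f$ lies in $L_g$. The set $L_f\cup V(D_f)$ is connected without using edges of $D_g$, so $L_f\subseteq L_g$. Likewise $R_g\subseteq R_f$. Thus $\lambda(L_f)=\lambda(L_g)$ and $\lambda(R_f)=\lambda(R_g)$.

We may therefore choose the names so that $\lambda(L_f)$ is independent of $f$. The sets $L_f$ then form a chain under inclusion, and so do the sets $R_f$. Let $L$ and $R$ be the smallest members of these chains, with corresponding poles $s\in L$ and $t\in R$. Put
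$$P=(B\setminus(L\cup R))\cup\{s,t\}.$$

Every vertex of $B$ with a neighbour outside $B$ lies in $L\cup R$. The only vertex of $L$ with a neighbour in $B\setminus L$ is $s$, and similarly for $R$ and $t$. Hence $P$ is a side.

A vertex of $D_f$ lying in $L\subseteq L_f$ has a neighbour in $B\setminus L_f$, so it equals $s$. Similarly, a vertex of $D_f$ in $R$ equals $t$. Thus $P\supseteq V(F)$, proving the claim.

Now choose a smallest side $P\supseteq V(F)$ of $H$, with poles $s,t$. Since $|P|\ge3$ and $H$ is prime, $st$ is a nonedge.

The vertices of $V(F)\cup\{s,t\}$ are pairwise inseparable in $H_P$. Otherwise, take an exact model separating two of them. By Lemma 5(b) and (C), one branch set $B'$ contains $V(F)$. So some pole, say $t$, lies outside $B'$. Add $V(H)\setminus P$ to the branch set of $t$. Now $B'\subsetneq P$ is a branch set of an exact model of $H$, and the claim contradicts the choice of $P$.

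By induction, $F\cup\{st\}$ is 3-convex in $H_P$.

The set $\bar P=(V(H)\setminus P)\cup\{s,t\}$ is also a side, and it contains no edge of $F$. By Lemma 5(c) and Theorem A, $\{st\}$ is 3-convex in $H_{\bar P}$. The graph $H+st$ is a clique sum of $H_P$ and $H_{\bar P}$. Lemma 4(c) and (b) now show that $F$ is 3-convex in $H$. ∎

## 5. The geometric obstruction

Let $M$ be $K_5$ or $K_{2,2,2}$, and let $x,y$ be distinct vertices. Replace $x$ by nonadjacent vertices $x_1,x_2$, and $y$ by nonadjacent vertices $y_1,y_2$. Each new vertex inherits two of the four edges at the old one, and these two edges must lead to adjacent vertices of $M$. We call the result a *double split*.

**Proposition 7.** *Every double split has a family of linkages, defined for small $\varepsilon>0$, with the following properties. Let $W_\varepsilon$ be the set of pairs $(|x_1x_2|,|y_1y_2|)/\varepsilon$ attained in $\mathbb R^3$.*

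*(i) For fixed $0\le\theta<1$, the set $W_\varepsilon$ misses $[0,\theta]^2$ for all small $\varepsilon$.*

*(ii) For fixed $0<\delta<1/3$, $r\ge1+2\delta$ and $r'\ge1-3\delta$, the set $W_\varepsilon$ contains $(r,r')$ and $(r',r)$ for all small $\varepsilon$.*

*Proof.* Put $k=5/2$ and
$$\psi(\xi,\eta)=\xi^2-\tfrac65\xi\eta+\eta^2,\qquad \mathcal E=\{(\sigma,\tau):\psi(\sigma+1,\tau+1)=4\}.$$
At the corners of $[-1,1]^2$, the function $\psi(\sigma+1,\tau+1)$ takes the values $0,4,4,16/5$. So the open square $(-1,1)^2$ lies strictly inside the ellipse $\mathcal E$. On the other hand,
$$\psi(2+2\delta,3\delta)=4+\tfrac45\delta+\tfrac{29}5\delta^2>4.$$
So the open segment from the origin to $(1+2\delta,-1+3\delta)$ meets $\mathcal E$. The ellipse is also symmetric under exchanging coordinates.

**A limiting system.** Consider the following equations in $C,X,N,Y,\Delta,\Gamma\in\mathbb R^3$:
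$$|C|^2=|X|^2=|N|^2=|Y|^2=1,\quad C\cdot X=C\cdot N=C\cdot Y=0,\quad X\cdot\Delta=kX\cdot N-1,\tag{1}$$
together with one of
$$X\cdot Y=\tfrac35,\quad Y\cdot\Gamma=kY\cdot N-1,\tag{2}$$
$$N\cdot Y=\tfrac35,\quad Y\cdot\Gamma=kY\cdot X-1.\tag{3}$$

Here $X,N,Y$ are unit vectors in the plane $C^\perp$, and two of them have inner product $3/5$. As the third rotates, its inner products with those two trace the ellipse $\psi=16/25$. Hence, for either system, $(X\cdot\Delta,Y\cdot\Gamma)$ ranges over exactly $\mathcal E$.

In Cases 1 and 2 below, we describe realizations up to translation by these six vectors, with
$$x_1=X,\quad x_2=X+\varepsilon\Delta,\quad y_1=Y,\quad y_2=Y+\varepsilon\Gamma.$$
The length constraints will keep $C,X,N,Y$ bounded. They will be equivalent to (1),(2) or to (1),(3), with each equation perturbed by $\varepsilon$ times a polynomial in $\varepsilon$ and the unknowns. We first check that this suffices.

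If (i) fails along a sequence $\varepsilon\to0$, a subsequence of realizations converges to a solution of the limiting system with $|\Delta|,|\Gamma|\le\theta$. This gives a point of $\mathcal E$ in $(-1,1)^2$, a contradiction.

For (ii), let $(r_1,r_2)$ be either target point. Choose $(\sigma,\tau)\in\mathcal E$ with $|\sigma|<r_1$ and $|\tau|<r_2$. Add the equations $|\Delta|^2=r_1^2$ and $|\Gamma|^2=r_2^2$. The limiting system has a solution with $X\cdot\Delta=\sigma$ and $Y\cdot\Gamma=\tau$.

Assign each equation to its last unknown in the order $C,X,N,Y,\Delta,\Gamma$. The gradients with respect to that unknown are, up to nonzero factors,
$$\{C\},\quad\{X,C\},\quad\{N,C\},\quad\{Y,C,X\}\text{ or }\{Y,C,N\},\quad\{X,\Delta\},\quad\{Y,\Gamma\}.$$
Each set is linearly independent. So the block-triangular Jacobian has full row rank, and the implicit function theorem gives solutions for all small $\varepsilon$.

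It remains to construct the linkages. We repeatedly use the fact that, for a unit vector $U$ and small $\varepsilon>0$,
$$|U+\varepsilon T|=1-h\varepsilon\iff U\cdot T=-h+\tfrac\varepsilon2(h^2-|T|^2).\tag{4}$$

**Case 1: $M=K_5$.** Of the three unsplit vertices, one shares a copy of $x$ with the edge $xy$, and one shares a copy of $y$ with that edge. Let $c$ be an unsplit vertex that does neither, and call the others $a,b$. After renaming copies, $x_1,y_1$ are adjacent to $a$, and $x_2,y_2$ are adjacent to $b$. Prescribe
$$|ab|=k\varepsilon,\quad |ac|=|bc|=|ax_1|=|ay_1|=1,\quad |bx_2|=|by_2|=1-\varepsilon.$$
Give the edges inherited from $cx$ and $cy$ length $\sqrt2$. Give the edge inherited from $xy$ length $\sqrt{4/5}$.

Put $a=0$, $b=k\varepsilon N$ and $c=C$. The edges at $a$ say that $C,X,N,Y$ are unit vectors. Up to perturbation, the other edges at $b$ give $C\cdot N=0$ and the equations for $\Delta$ and $\Gamma$, by (4). The last three edges give $C\cdot X=C\cdot Y=0$ and $X\cdot Y=3/5$. This is (1),(2).

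**Case 2: $M=K_{2,2,2}$, with $x,y$ nonadjacent.** Label the remaining 4-cycle $p_0p_1p_2p_3$ so that $x_1$ is adjacent to $p_0,p_1$ and $x_2$ to $p_3,p_2$. We may assume that $y_1$ is adjacent to $p_0,p_i$ and $y_2$ to $p_j,p_2$, where $\{i,j\}=\{1,3\}$. Prescribe
$$\begin{gathered}
|p_0p_1|=|p_0p_3|=k\varepsilon,\qquad |p_2p_1|=|p_2p_3|=\sqrt2\,k\varepsilon,\\
|x_1p_0|=|y_1p_0|=1,\qquad |x_2p_3|=|y_2p_j|=1-\varepsilon,\\
|x_1p_1|=1-\tfrac52\varepsilon,\quad |x_2p_2|=1-\tfrac72\varepsilon,\quad
|y_1p_i|=1-\tfrac32\varepsilon,\quad |y_2p_2|=1-\tfrac52\varepsilon.
\end{gathered}$$

Put $p_0=0$. The triangle $p_0p_1x_1$ is degenerate, which forces $p_1=k\varepsilon X$. Write $p_3=k\varepsilon N$ and $p_2=k\varepsilon(X+N+C)$. Then $X,N,Y$ are unit vectors, and $|X+C|^2=|N+C|^2=2$.

Up to perturbation, the two edges at $x_2$ give the equation for $\Delta$ and $C\cdot X=0$. The two edges from $p_2$ to $p_1,p_3$ are then equivalent to $|C|^2=1$ and $C\cdot N=0$. The edges $y_1p_i$ and $y_2p_j$ give (2) if $i=1$, and (3) if $i=3$. Finally, $y_2p_2$ gives $C\cdot Y=0$.

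**Case 3: $M=K_{2,2,2}$, with $x,y$ adjacent.** Let the nonadjacent pairs of $M$ be $xx'$, $yy'$ and $zz'$. Choose names so that $x_2$ is adjacent to $y'$ and $z$. In the double split $S$, the neighbours of $y'$ are $x',z,z',x_2$. Deleting $y'$ and adding $x_2x'$ and $z'z$ gives a double split $S'$ of $K_5$.

Take the linkage of Case 1 on $S'$, and keep its lengths on the edges shared with $S$. Set $|y'x'|=|y'z|=|x'z|/2$, which forces $y'$ to be the midpoint of $x'z$. For $w\in\{x_2,z'\}$, prescribe
$$|wy'|^2=\tfrac12|wx'|^2+\tfrac12|wz|^2-\tfrac14|x'z|^2,$$
using the lengths from $S'$. This is the median formula. Its right side is nonnegative because the linkage on $S'$ is realizable for small $\varepsilon$.

These two constraints are equivalent to the constraints on $x_2x'$ and $z'z$. So $S$ and $S'$ have the same set $W_\varepsilon$. ∎

## 6. Condition (C) is necessary

Suppose $F$ is 3-convex in $H$, but (C) fails in an atom $A$. By Lemma 4(a) and Theorem A, every edge of $F\cap E(A)$ has inseparable ends in $A$. Hence some exact model of $A$ has two edges $f_1,f_2\in F$ inside different branch sets. By Lemma 4(a), we may assume $F=\{f_1,f_2\}$.

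Apply Lemma 6 to both edges in $A$, obtaining $D_i,s_i,t_i,L_i,R_i$. The first step is to make the length of $f_i$ control the distance between the poles $s_i,t_i$. For a linkage on $D_i-f_i$, let $m_i(\phi)$ be the maximum of $|s_it_i|$ over realizations with $|f_i|^2=\phi$, when such realizations exist.

**Lemma 8.** *For each $i$ and all sufficiently small $\delta>0$, there are a linkage on $D_i-f_i$ and numbers $\phi_i^-,\phi_i^+$ such that*
$$m_i(\phi_i^+)\ge1+2\delta,\qquad m_i(\phi_i^-)\ge1-3\delta,\qquad m_i\Big(\frac{\phi_i^-+\phi_i^+}2\Big)<1.$$

*Proof.* Drop the index $i$.

Suppose first that, for some linkage, $m$ is $C^1$ near a point $\phi_0$ with $m'(\phi_0)\ne0$. Then $m(\phi_0)>0$, and we may rescale so that $m(\phi_0)=1$. Choose nearby points $\phi^\pm$ with $m(\phi^+)=1+2\delta$ and $m(\phi^-)=1-3\delta$. At their midpoint, $m=1-\delta/2+o(\delta)<1$, as required. This covers the case $D=f$, where $m(\phi)=\sqrt\phi$.

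Now let $D\ne f$. Then $D$ is 2-connected, and $st$ is a nonedge because $A$ is prime. Form $A'$ from $D$ by adding a triangle $T$ and joining all its vertices to $s$ and $t$.

We check that $A'$ is prime. Suppose a clique $Q$ separates it. If $T\subseteq Q$, then $A'-Q$ is $D$ minus at most one vertex, which is connected. Otherwise $(T\cup\{s,t\})\setminus Q$ is connected, so some component of $A'-Q$ lies in $V(D)\setminus\{s,t\}$. Its neighbourhood is a clique separating $A$, which is impossible.

Take two disjoint paths in $D$ from $\{s,t\}$ to the ends of $f$. Together with the three vertices of $T$, they extend to a $K_5$ model of $A'$ separating the ends of $f$. By Theorem A, there is a linkage on $A'-f$ for which the attained values of $|f|^2$ do not form an interval.

Restrict this linkage to $D-f$, and let $Z$ be the set of attained pairs $(|f|^2,|st|)$. It is semialgebraic, and it is compact because $D-f$ is connected.

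The ends of $f$ are inseparable in $D+st$ by Lemma 5(b), and hence in $D$. The poles are inseparable in $D+st$ by Lemma 5(c), applied with the other edge of $F$. Theorem A therefore shows that the following are intervals:

- the domain of $m$;
- each set $Z_r=\{\phi:(\phi,r)\in Z\}$;
- each set $Z^\phi=\{r:(\phi,r)\in Z\}$.

The values of $|f|^2$ attained on $A'-f$ form a union of sets $Z_r$. This union is not an interval, so there are $r<r'$ for which $Z_r$ and $Z_{r'}$ are nonempty and disjoint. In other words,
$$\text{no set }Z^\phi\text{ contains both }r\text{ and }r'.\tag{5}$$
Choose $\phi_*\in Z_r$. Since $Z^{\phi_*}$ is an interval, (5) gives $m(\phi_*)<r'$. The set $\{\phi:m(\phi)\ge r'\}$ is nonempty and compact. Let $\phi^+$ be a point of it nearest to $\phi_*$.

The function $m$ is semialgebraic, so it is $C^1$ outside a finite set. By the first case, we may assume it is locally constant outside that set. Then $m$ equals a constant $\alpha<r'$ on an open interval $J$ between $\phi_*$ and $\phi^+$ that has $\phi^+$ as an endpoint.

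If $\alpha=0$, closedness of $Z$ gives $0\in Z^{\phi^+}$. Then $Z^{\phi^+}\supseteq[0,r']$, contrary to (5). So $\alpha>0$.

Choose $\phi^-\in J$, and divide all lengths by $(1+\delta)\alpha$, rescaling $\phi^\pm$ accordingly. At $\phi^-$ and at the midpoint, $m$ is now $1/(1+\delta)\in[1-3\delta,1)$. At $\phi^+$ it is at least $r'/((1+\delta)\alpha)$, which exceeds $1+2\delta$ for small $\delta$. ∎

**A nonconvex space for $A$.** Delete from $A$ the edges and the non-pole vertices of $D_1$ and $D_2$. Contract each of $L_1,R_1,L_2,R_2$, and each remaining branch set, to a vertex. By Lemma 6, the resulting simple graph is a double split, with split pairs $L_1,R_1$ and $L_2,R_2$.

Fix $\delta<1/3$ small enough for both applications of Lemma 8. Define a linkage on $A-F$ as follows.

- Edges inside a contracted set have length zero.
- Edges between contracted sets have the corresponding lengths from Proposition 7.
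- The graph $D_i-f_i$ carries the linkage from Lemma 8, scaled by $\varepsilon$.

A realization consists of a realization of the double split and realizations of the two graphs $D_i-f_i$, with matching distances between the poles. For small $\varepsilon$, Proposition 7(ii) shows that the Cayley configuration space contains
$$\varepsilon^2(\phi_1^+,\phi_2^-)\quad\text{and}\quad\varepsilon^2(\phi_1^-,\phi_2^+).\tag{6}$$
At their midpoint, both pole distances would be at most $\theta\varepsilon$, for a fixed $\theta<1$. Proposition 7(i) rules this out.

**Extension to $H$.** It suffices to extend the linkage to $H-F$ so that both points in (6) are still attained. Their midpoint remains unattained, since every realization restricts to $A-F$.

No clique contains both $f_1$ and $f_2$. Indeed, by Lemma 6, no vertex of $A$ outside the branch set of $f_1$ is adjacent to both ends of $f_1$.

Let $K$ be a component of $H-V(A)$. Its neighbourhood $Q$ is a clique, by Lemma 4(d). Give all edges inside $K$ length zero. If $Q$ is empty, nothing more is needed.

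If $Q$ consists exactly of the ends of some $f_i$, give all edges between $K$ and $Q$ the same sufficiently large length.

Otherwise, choose $z\in Q$ that is not an end of an $F$-edge contained in $Q$. Give every edge from $K$ to $z'\in Q$ the length already assigned to $zz'$, or zero if $z'=z$. Then $K$ can be placed at $z$.

In all cases, realizations attaining (6) extend to $H-F$. This contradicts the convexity of $F$ and completes the proof of Theorem 1. ∎

### Proof of Corollary 2

(a) A graph has at most $|V(H)|$ atoms, and they can be found in polynomial time [4]. Whether two given vertices are separated by a $K_5$ or $K_{2,2,2}$ model is decided by a bounded number of rooted minor tests, each with two roots. Such tests take polynomial time [6], and indeed almost-linear time [3]. So (C) can be checked in polynomial time.

(b) Take triangles $abc$ and $ax_1y_1$. Join each of two new vertices $x_2,y_2$ to both $b$ and $c$, and add $f_1=x_1x_2$ and $f_2=y_1y_2$. This graph has 7 vertices and 12 edges.

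A $K_{2,2,2}$ model would need 13 edges. A $K_5$ model needs all 12, so each branch set $B$ induces a tree with four outgoing edges. Thus $\sum_{v\in B}(\deg v-2)=2$, and $B$ is either one vertex of degree four or two adjacent vertices of degree three.

The vertices of degree three induce the path $x_2x_1y_1y_2$. Hence the only model contracts $f_1$ and $f_2$, and each $\{f_i\}$ is 3-convex by Theorem A.

Deleting $f_1,f_2$ leaves a double split. Apply Proposition 7 with $\delta=1/10$. For small $\varepsilon$, the Cayley configuration space contains $\varepsilon^2(1.44,0.49)$ and $\varepsilon^2(0.49,1.44)$, but not their midpoint $\varepsilon^2(0.965,0.965)$. ∎

## 7. Proof of Theorem 3

Let $d\ge4$. Partition a clique $Q$ on $d+1$ vertices as
$$Q=Q_1\sqcup Q_2\sqcup\{c\},\qquad |Q_1|,|Q_2|\ge2.$$
In particular $|Q_i|\le d-2$. Form $H_0$ by adding three vertices: $u$ adjacent to all of $Q_1$, $v$ adjacent to all of $Q_2$, and $w$ adjacent to $u,v,c$.

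### (a) The minor condition is not necessary

Take $H=H_0+uc+vc$ and $f=wc$.

The vertex $c$ is adjacent to all others. The graph $H-c$ is a 5-cycle with its vertices replaced by the cliques $\{w\},\{u\},Q_1,Q_2,\{v\}$. A clique of $H-c$ lies in two consecutive classes, so its removal leaves $H-c$ connected. Hence $H$ is prime.

The set $\{u,v,w\}$ and the singletons of $Q$ form a $K_{d+2}$ model separating $w$ from $c$.

Fix a realizable linkage on $H-f$, and fix the position of $Q$, which is unique up to isometry. In $H-w$, each of $u,v$ is constrained only by its distances to at most $d-1$ fixed points. The affine span of those points has codimension at least two. So each of $u,v$ ranges independently over a point or a sphere of positive dimension. Consequently, the values of $|uv|^2$ over realizations of $H-w$ form an interval $J$.

Since $K_4$ is $d$-flattenable, the pairs $(|uv|^2,|wc|^2)$ attained by the 4-cycle $ucvw$ form a convex set $Z$. Gluing along the triple $u,v,c$ shows that the pairs attained by $H-f$ form $Z\cap(J\times\mathbb R)$. This set is convex, so its second projection is an interval. Thus $\{f\}$ is $d$-convex.

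### (b) The minor condition is not sufficient

Take $H=H_0+uv$ and $f=uv$.

**The vertices $u,v$ are $d$-inseparable.** Put $T=\{u,v,w,c\}$ and $H^*=(H+uc+vc)-w$. The graph $H^*$ has $d+3$ vertices, and $u,v$ have degree at most $d$ in it.

Let $e$ be an edge of $H$ not contained in $T$. We claim that $H/e$ and $H-e$ have treewidth at most $d$. It suffices to prove this for $H^*/e$ and $H^*-e$, because $w$ can then be attached to the triangle $uvc$. We use the fact that a non-complete graph on $d+2$ vertices has treewidth at most $d$.

- The graph $H^*/e$ has $d+2$ vertices. One of $u,v$ is not an end of $e$, and it still has degree at most $d$. So this graph is not complete.
- The closed neighbourhoods of $u$ and $v$ in $H^*$ meet in $\{u,v,c\}$. By symmetry, we may assume that $e$ is not contained in the closed neighbourhood of $u$. In $H^*-e$, make the neighbourhood of $u$ a clique and delete $u$. The result has $d+2$ vertices and still lacks $e$. Reattaching $u$ to a clique of size at most $d$ keeps the treewidth at most $d$.

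This proves the claim.

Suppose a model of a $d$-forbidden minor $M$ in $H$ separates $u$ and $v$. By the claim, $M$ is not a minor of $H/e$ or of $H-e$ for any such $e$. So every edge not contained in $T$ is the unique edge between two branch sets that are adjacent in $M$.

In particular, the vertices of $Q_1\cup Q_2$ are singleton branch sets. Neither $u$ nor $v$ shares a branch set with $c$, since this would give two edges to one of those singletons. Thus $Q$ is a clique in $M$, and $M$ has at least two further vertices.

If a component of $M-Q$ is adjacent to every vertex of $Q$, then $K_{d+2}$ is a proper minor of $M$. This contradicts minimality. Otherwise $M$ has a clique separator. It is then a clique sum of two proper, hence $d$-flattenable, subgraphs, contrary to Lemma 4(c). So $u,v$ are $d$-inseparable in $H$, and therefore in every atom containing them.

**The set $\{f\}$ is not $d$-convex.** Write $\mathbb R^d=\mathbb R^2\oplus E_1\oplus E_2$ orthogonally, with $\dim E_i=|Q_i|-1$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and put $\alpha=4/3$.

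Place $c$ at the origin. Place $Q_i$ as a regular simplex in $\alpha e_i+E_i$, with centre $\alpha e_i$ and circumradius 1. Give the edges of $Q$ the resulting lengths. Prescribe
$$|wc|^2=512,\qquad |wu|=|wv|=1,$$
and give every edge from $u$ to $Q_1$, or from $v$ to $Q_2$, squared length $514+\alpha^2$.

After an isometry, every realization has $Q$ in the stated position. Write $u=w+p$ and $v=w+q$. The remaining constraints are equivalent to
$$|w|=16\sqrt2,\quad |p|=|q|=1,\quad u\perp E_1,\quad v\perp E_2,\quad p\cdot w=\alpha u_1,\quad q\cdot w=\alpha v_2,$$
where $u_1=u\cdot e_1$ and $v_2=v\cdot e_2$. Also $|uv|^2=2-2p\cdot q$.

*A value below 2 is attained.* In the plane $\mathbb R^2$, take
$$w=(16,16),\qquad p=(\tfrac45,\tfrac35),\qquad q=(\tfrac35,\tfrac45).$$
In each of the last two equations, both sides equal $112/5$. Moreover $p\cdot q>0$.

*A value above 2 is attained.* Take $w=(16,-16)$ and $p=(\frac45,-\frac35)$, which satisfy the equation for $p$. For a unit vector $q\in\mathbb R^2$, the last equation becomes
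$$16q_1-\tfrac{52}3q_2+\tfrac{64}3=0.$$
The left side is $16/3$ at $(-1,0)$ and $-32/15$ at $(-\frac35,\frac45)$. So there is a unit solution with $q_1<0<q_2$, and it satisfies $p\cdot q<0$.

*The value 2 is not attained.* Suppose $p\perp q$. Bessel's inequality gives
$$\alpha^2(u_1^2+v_2^2)=(p\cdot w)^2+(q\cdot w)^2\le|w|^2.$$
The vector $u_1e_1+v_2e_2-w$ is the sum of the projection of $p$ onto $\mathbb Re_1\oplus E_1$ and the projection of $q$ onto $\mathbb Re_2\oplus E_2$. These projections are orthogonal, so their sum has norm at most $\sqrt2$. Therefore
$$|w|\le\tfrac34|w|+\sqrt2.$$
This gives $|w|\le4\sqrt2$, a contradiction.

The attained values of $|uv|^2$ thus do not form an interval. ∎

## References

1. M. Belk, *Realizability of graphs in three dimensions*, Discrete Comput. Geom. 37 (2007), 139–162.
2. M. Belk and R. Connelly, *Realizability of graphs*, Discrete Comput. Geom. 37 (2007), 125–137.
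3. T. Korhonen, M. Pilipczuk and G. Stamoulis, *Minor containment and disjoint paths in almost-linear time*, arXiv:2404.03958.
4. H.-G. Leimer, *Optimal decomposition by clique separators*, Discrete Math. 113 (1993), 99–123.
5. A. Lempel, S. Even and I. Cederbaum, *An algorithm for planarity testing of graphs*, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215–232.
6. N. Robertson and P. D. Seymour, *Graph minors XIII: The disjoint paths problem*, J. Combin. Theory Ser. B 63 (1995), 65–110.
7. W. Sims and M. Sitharam, *Graphs with single interval Cayley configuration spaces in 3-dimensions*, arXiv:2409.14227.
8. M. Sitharam and H. Gao, *Characterizing graphs with convex and connected Cayley configuration spaces*, Discrete Comput. Geom. 43 (2010), 594–625; arXiv:0809.3935.
9. M. Sitharam and J. Willoughby, *On flattenability of graphs*, arXiv:1503.01489.
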